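\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ors}{R_<}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}
\title{A Characterization of Ramsey Finite Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{ordered graph} has a linearly ordered vertex set. An ordered graph $H$ is \emph{Ramsey finite} if only finitely many ordered graphs are minimal with the property that each $2$-coloring of their edges yields a monochromatic copy of $H$. Rollin determined the connected Ramsey finite ordered graphs and left the disconnected case open.

We determine all Ramsey finite ordered graphs without isolated vertices. They consist of right stars placed side by side, of left stars placed side by side, or of $k$-nests placed side by side for one fixed $k\geq1$. Here a \emph{$k$-nest} is a non-crossing matching whose edges are nested like a complete $k$-ary tree.

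On the way we characterize the Ramsey finite pairs in two classes of ordered star forests, and we give a necessary and sufficient condition for a pair of intervally disjoint unions to be Ramsey finite. This also answers two questions of Rollin. In particular, adding one isolated vertex can destroy Ramsey finiteness.
\end{abstract}

\section{Introduction}\label{sec:intro}

The systematic study of minimal Ramsey graphs goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}. One of the basic problems is to decide which graphs have only finitely many of them. Rollin~\cite{Rollin} raised this problem for \emph{ordered graphs}, that is, graphs with a linear order on the vertices which is respected by subgraphs and copies.

Let $H$ and $H'$ be ordered graphs. A red-blue coloring of the edges of an ordered graph $F$ is \emph{good} for $(H,H')$ if it has no red copy of $H$ and no blue copy of $H'$. If there is no good coloring, then $F$ is a \emph{Ramsey graph} of $(H,H')$ and we write $F\to(H,H')$. The set of these graphs is $\ors(H,H')$. A Ramsey graph is \emph{minimal} if none of its proper subgraphs is a Ramsey graph. The pair is \emph{Ramsey finite} if it has finitely many minimal Ramsey graphs, and \emph{Ramsey infinite} otherwise. For $H=H'$ we apply these terms to $H$ itself. In this paper we decide for every ordered graph without isolated vertices whether it is Ramsey finite.

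\paragraph{Outline.}
After fixing notation we recall what is known and state our results. Related work is discussed at the end of this section. Section~\ref{sec:proofs} contains the proofs. In Section~\ref{sec:concl} we answer two questions from~\cite{Rollin} and describe what remains open.

\paragraph{Preliminary Remarks and Definitions.}
Graphs are ordered unless stated otherwise, and $G\subseteq F$ means that $F$ contains a copy of $G$. The \emph{mirror image} of a graph is obtained by reversing its order. An edge $xy$ with $x<y$ \emph{covers} the vertices strictly between $x$ and $y$, and it covers a subgraph if it covers all of its vertices. Edges $xy$ and $x'y'$ with $x<x'<y<y'$ \emph{cross}. A \emph{gap} of a graph is a position between two consecutive vertices, before the first vertex, or after the last vertex.

The \emph{right star} $\vec S_d$ consists of a center followed by $d\geq1$ leaves. Its mirror image is a \emph{left star}. All components of a \emph{right star forest} are right stars, and all components of a \emph{matching} are single edges. For a right star forest $H$ let $\partial H$ be obtained by deleting the star that contains the first vertex.

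The \emph{intervally disjoint union} $G\sqcup G'$ consists of a copy of $G$ followed by a copy of $G'$, and $kG$ is the intervally disjoint union of $k$ copies of $G$. As in~\cite{Rollin}, a graph with at least two vertices is \emph{loosely connected} if it is not such a union of two non-empty graphs. A graph without isolated vertices is, in a unique way, an intervally disjoint union of loosely connected graphs, which we call its \emph{blocks}.

We need a finer decomposition as well. Consider the equivalence relation on the edges that is generated by crossing and by sharing a vertex. The subgraphs formed by its classes are the \emph{pieces}. A graph with one piece and no isolated vertices is \emph{interlocked}.

Finally, let $\cov{G}$ arise from $G$ by adding a new first vertex, a new last vertex, and the edge between them. For $k\geq1$ the \emph{$k$-nests} are the matchings
\[
T^k_1=K_2,\qquad T^k_{h+1}=\cov{kT^k_h}\quad(h\geq1).
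\]
For example $T^1_h$ consists of $h$ pairwise nested edges, and $T^2_2$ has the edges $16$, $23$, $45$.

\paragraph{Ramsey (In)Finiteness.}
For unordered graphs the problem is treated by Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, Faudree~\cite{Faudree}, {\L}uczak~\cite{Luczak}, and R\"odl and Ruci\'nski~\cite{RR}, among others. Mao~\cite{Mao} recently completed the list of Ramsey finite pairs using the resolution of the Kohayakawa--Kreuter conjecture~\cite{CMSW}. For a single ordered graph the strongest results we are aware of are the following. Some small cases are settled in~\cite{Thesis}.

\begin{theorem}[{\cite[Corollary~17, Theorems~11 and~12]{Rollin}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item The connected Ramsey finite ordered graphs are the left and the right stars.
\item If $H$ is Ramsey finite and has no isolated vertices, then in $H$ or in its mirror image each component is a right star or a monotone path $xyz$ with $x<y<z$.
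\item A pair of intervally disjoint unions of loosely connected graphs $H_i$ and $H'_j$, respectively, is Ramsey finite if all pairs $(H_i,H'_j)$ are.
\end{enumerate}
\end{theorem}

Part~(b) does not restrict how the components interleave, and so it excludes no matching. Our main result is a full characterization.

\begin{theorem}\label{thm:main}
An ordered graph without isolated vertices is Ramsey finite if and only if one of the following statements holds.
\begin{enumerate}
\item All its blocks are right stars.
\item All its blocks are left stars.
\item There is $k\geq1$ such that all its blocks are $k$-nests.
\end{enumerate}
\end{theorem}

\paragraph{Pairs of Ordered Graphs.}
The proof is inductive and passes through pairs of different graphs. It has three ingredients. The first one turns Theorem~\ref{thm:known}(c) into an equivalence.

Let $H=H_1\sqcup\dots\sqcup H_m$ and $H'=H'_1\sqcup\dots\sqcup H'_{m'}$ with all $H_i$ and $H'_j$ loosely connected. A \emph{staircase} is a sequence of \emph{cells} $(i,j)$ from $(1,1)$ to $(m,m')$ in which each step increases one coordinate by one. The cell $(i,j)$ stands for the pair $(H_i,H'_j)$. For a staircase $P=(p_1,\dots,p_\ell)$ let $\ors(P)$ be the set of graphs that contain some $F_1\sqcup\dots\sqcup F_\ell$ with $F_i\in\ors(p_i)$ for all $i$.

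For two pairs, or two staircases, we say that $q$ \emph{dominates} $p$ if $\ors(q)\subseteq\ors(p)$. A member $p$ of a finite set of pairs or staircases is \emph{extremal} if no member $q$ satisfies $\ors(q)\subsetneq\ors(p)$. Every member is dominated by an extremal one.

\begin{theorem}\label{thm:union}
For $H$ and $H'$ as above, $\ors(H,H')$ is the intersection of the sets $\ors(P)$ over all staircases $P$. Moreover $(H,H')$ is Ramsey finite if and only if every cell of every extremal staircase is Ramsey finite.
\end{theorem}

\begin{theorem}\label{thm:cross}
Let $H$ and $H'$ be interlocked right star forests with at least two edges each. Then $(H,H')$ is Ramsey finite if and only if both are stars.
\end{theorem}

\begin{theorem}\label{thm:noncross}
Let $H$ and $H'$ be loosely connected non-crossing right star forests with at least two edges each. Then $(H,H')$ is Ramsey finite if and only if both are stars or both are $k$-nests for the same $k$.
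\end{theorem}

\paragraph{Related Work.}
The two loosely connected matchings with two edges are familiar from linear layouts. An ordered graph splits into two graphs without nested edges exactly when it avoids $T^1_3$~\cite{HR}. It splits into two non-crossing graphs exactly when the crossings between its edges define a bipartite graph, see~\cite{BK} for such layouts. Haun, Merker, and Pupyrev~\cite{HMP} study finite sets of forbidden patterns for layouts that mix both conditions.

We also use several known ideas. Lemma~\ref{lem:assembly}(b) is the usual substitution argument, which appears in the work of Jel\'inek and Valtr~\cite{JV} on splitting classes of permutations. Our chains of gadgets that force colors are in the tradition of senders and determiners~\cite{BNR}, which are used for ordered graphs in~\cite{Rollin}.

\section{Proofs}\label{sec:proofs}

We start with three observations. First, $\ors(H,K_2)$ consists of the graphs containing $H$. Coloring one edge of $H$ blue shows that
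\begin{equation}\label{eq:K2}
\ors(H,B)\subsetneq\ors(H,K_2)\quad\text{whenever $B$ has at least two edges.}
\end{equation}
Second, $\vec S_{a+b-1}$ is the only minimal Ramsey graph of $(\vec S_a,\vec S_b)$, since edges with different left endpoints can be colored independently. Third, a loosely connected subgraph of $F\sqcup F'$ lies in $F$ or in $F'$. Hence the minimal Ramsey graphs of a pair of loosely connected graphs are loosely connected.

\subsection{Proof of Theorem~\ref{thm:union}}

\begin{lemma}\label{lem:rigid}
Let $p_1,\dots,p_\ell$ be pairs of loosely connected graphs, and let $Q_i$ and $F_i$ be minimal Ramsey graphs of $p_i$. If $F_1\sqcup\dots\sqcup F_\ell$ is a subgraph of $Q_1\sqcup\dots\sqcup Q_\ell$, then $F_i=Q_i$ for all $i$.
\end{lemma}
\begin{proof}
Each $F_i$ lies in some $Q_{\varphi(i)}$, and $\varphi$ is non-decreasing. If $\varphi(i)=i$, then $F_i=Q_i$ by minimality, so no other $F_j$ lies in $Q_i$. Thus $\varphi(i)\geq i$ by induction from the left, and $\varphi(i)\leq i$ by induction from the right.
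\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
The first statement is implicit in the proof of~\cite[Theorem~12]{Rollin}, from which we take the coloring below. Let $F$ have the vertices $1,\dots,n$ and let $F[x,y]$ be the subgraph induced by $x,\dots,y$. Write $H_{\leq i}=H_1\sqcup\dots\sqcup H_i$, and likewise for $H'$. Let $x(i,j)$ be the least $x$ with $F[1,x]\to(H_{\leq i},H'_{\leq j})$. Let $\nu_{ij}(y)$ be the least $x$ with $F[y+1,x]\to(H_i,H'_j)$. Either value is $\infty$ if no such $x$ exists. Put $x(i,0)=x(0,j)=0$. We claim that
\[
x(i,j)=\nu_{ij}(y),\quad\text{where } y=\max\{x(i-1,j),x(i,j-1)\}.
\]
This is clear if $y=0$ or $y=\infty$. Otherwise, in a good coloring for $(H_{\leq i},H'_{\leq j})$ the graph $F[1,y]$ contains a red $H_{\leq i-1}$ and a blue $H'_{\leq j-1}$. This gives $x(i,j)\leq\nu_{ij}(y)$.

For the converse assume by symmetry that $y=x(i-1,j)$, and consider a vertex $x$ with $y\leq x<\nu_{ij}(y)$. Give $F[1,y-1]$ a good coloring for $(H_{\leq i-1},H'_{\leq j})$, give $F[y+1,x]$ a good coloring for $(H_i,H'_j)$, and color the other edges of $F[1,x]$ red. Each red $H_{\leq i-1}$ ends at $y$ or later, so there is no red $H_{\leq i}$. No blue edge contains or covers $y$. So each blue $H'_j$ lies in $F[1,y-1]$, and there is no blue $H'_{\leq j}$. This proves the claim.

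The functions $\nu_{ij}$ are non-decreasing. So $x(m,m')$ is the maximum, over all staircases $P$, of the value obtained from $0$ by applying these functions along $P$. This value is finite exactly when $F\in\ors(P)$, and the first statement follows. The intersection may be restricted to extremal staircases. If all their cells are Ramsey finite, this bounds the order of the minimal Ramsey graphs of $(H,H')$.

Now suppose that all minimal Ramsey graphs of $(H,H')$ have at most $N$ vertices, but that an extremal staircase $P=(p_1,\dots,p_\ell)$ has a Ramsey infinite cell. Call a graph \emph{small} if it has at most $N$ vertices, and define $R_N(P)$ like $\ors(P)$ but with all $F_i$ small. Then $\ors(H,H')\subseteq R_N(P)$. For each staircase $Q$ there is a graph $F_Q\in\ors(Q)\setminus R_N(P)$. This is clear if $Q$ does not dominate $P$. Otherwise $\ors(Q)=\ors(P)$, and by Lemma~\ref{lem:rigid} we can take an intervally disjoint union of minimal Ramsey graphs of $p_1,\dots,p_\ell$, one of which is not small.

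Call vertices $y_1<\dots<y_{\ell-1}$ of a graph a \emph{barrier} if, for each $i$, the $i$th of the $\ell$ possibly empty intervals left by their removal contains no small Ramsey graph of $p_i$. A graph with a barrier is not in $R_N(P)$, since by induction $F_i$ would end at $y_i$ or later for all $i<\ell$.

Each $F_Q$ has a barrier after appending isolated vertices. Indeed, choose $y_i$ as the first vertex at which a small Ramsey graph of $p_i$ lying after $y_{i-1}$ ends. Once this is impossible, use appended vertices for all remaining $y_i$. Now identify the $i$th barrier vertices of all the graphs $F_Q$ and place their $i$th intervals side by side, for each $i$. The resulting graph has a barrier. It also contains every $F_Q$ and hence belongs to $\ors(H,H')$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cross}}

For the rest of Section~\ref{sec:proofs} the members of a pair have no isolated vertices. We first develop a reduction that serves both Theorem~\ref{thm:cross} and Theorem~\ref{thm:noncross}. Let $\cG$ be a family of graphs.
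\begin{itemize}
\item In \emph{setting I} the \emph{parts} of a graph are its pieces. An \emph{assembly} of $\cG$ is built from copies of members of $\cG$ by repeatedly inserting one graph into a gap of another.
\item In \emph{setting L} the parts are the blocks. An assembly of $\cG$ is an intervally disjoint union of copies of members of $\cG$.
\end{itemize}
We call these copies the \emph{constituents} of the assembly.

\begin{lemma}\label{lem:assembly}
The following holds in both settings.
\begin{enumerate}
\item If $H$ and $H'$ have one part each, then every minimal Ramsey graph of $(H,H')$ in an assembly lies in one constituent.
\item If $\cG$ contains a Ramsey graph of $(A,A')$ for each part $A$ of $H$ and each part $A'$ of $H'$, then some assembly of $\cG$ is a Ramsey graph of $(H,H')$.
\item Let $\cP$ be a finite set of pairs of graphs with one part each, and let $p\in\cP$ be extremal and Ramsey infinite. For every $N$ there is a family $\cG$ containing a Ramsey graph of each pair in $\cP$ such that no assembly of $\cG$ contains a Ramsey graph of $p$ on at most $N$ vertices.
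\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each copy of $H$ or $H'$ lies in one constituent. So good colorings within the constituents can be combined.

(b) We use induction on the number of parts, and may assume by symmetry that $H$ has several parts. In setting L write $H=H_1\sqcup H_2$, take assemblies $G_i\to(H_i,H')$, and use $G_1\sqcup G_2$.

In setting I let $C$ be the piece containing the first vertex of $H$. An edge $e$ outside $C$ covers no vertex of $C$. Otherwise the edges of $C$ covered by $e$ would neither cross nor meet the remaining edges of $C$. Hence $H$ arises by inserting some $H_2$ into a gap of some $H_1$, where both are non-empty unions of pieces. Take assemblies $G_i\to(H_i,H')$ and insert a copy of $G_2$ into every gap of $G_1$.

(c) If $q\in\cP$ does not dominate $p$, choose a graph in $\ors(q)\setminus\ors(p)$. Otherwise $\ors(q)=\ors(p)$, and we choose a minimal Ramsey graph of $p$ with more than $N$ vertices. Now apply~(a).
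\end{proof}

Let $H$ and $H'$ be right star forests with one part each. In setting L we also require them to be non-crossing, so that in each of them the first and the last vertex are adjacent. Put
\[
\cP(H,H')=\{(A,H')\mid A\text{ is a part of }\partial H\}\cup\{(H,A')\mid A'\text{ is a part of }\partial H'\}.
\]

A \emph{probe} is a graph in which some isolated vertices are designated as \emph{pins}. To \emph{replace a leaf by a probe} means to put the probe in the place of the leaf and to join the former neighbor of the leaf to all pins. A probe \emph{forces red} if, whenever a vertex to its left is joined to all pins, at least one of these edges is red in every good coloring for $(H,H')$. Forcing blue is defined in the same way.

Let $t=|V(H)|+|V(H')|$ and let $G\to(H,\partial H')$, a condition that is void if $\partial H'$ is empty. In setting I let $X(G)$ be $G$ with $t$ pins added to each gap. In setting L let $X(G)=t(G\sqcup K_1)$, where the $t$ single vertices are the pins. In both settings $X(G)$ forces red. Indeed, every copy of $G$ contains a blue $\partial H'$, so blue edges to all pins would complete a blue $H'$.

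\begin{lemma}\label{lem:peel}
If $(H,H')$ is Ramsey finite, then so is every extremal pair in $\cP(H,H')$.
\end{lemma}
\begin{proof}
Suppose that an extremal pair $p$ is Ramsey infinite, and fix $N$. Let $\cG$ be given by Lemma~\ref{lem:assembly}(c). By Lemma~\ref{lem:assembly}(b) some assembly $G$ of $\cG$ is a Ramsey graph of both $(\partial H,H')$ and $(H,\partial H')$. In setting I insert $tX(G)$ into each gap of $G$. In setting L take $t(G\sqcup X(G))$. Obtain $F$ by adding a new first vertex $v$ that is joined to all pins.

In a good coloring each copy of $X(G)$ receives a red edge from $v$, and each copy of $G$ contains a red $\partial H$. This yields a red $H$. So $F\to(H,H')$.

Let $F'$ be a Ramsey subgraph of $F$. Coloring all edges at $v$ red shows that $F'-v\to(\partial H,H')$. Coloring them blue shows that $F'-v\to(H,\partial H')$. In particular $F'-v\in\ors(p)$. Apart from isolated vertices $F-v$ is an assembly of $\cG$, so $F'$ has more than $N$ vertices.
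\end{proof}

We work in setting I for the rest of this subsection. The next two lemmas provide base cases for an induction.

\begin{lemma}\label{lem:starI}
Let $s\geq2$ and let $H'$ be an interlocked right star forest such that $\partial H'$ is non-empty and non-crossing. Then $(\vec S_s,H')$ is Ramsey infinite.
\end{lemma}
\begin{proof}
Let $r$ be the first vertex of $H'$. The longest edge of each star of $\partial H'$ covers a neighbor of $r$, because $H'$ is interlocked. So an edge of $\partial H'$ that covers no neighbor of $r$ covers only leaves of its own star. Obtain $K$ from $H'$ by deleting the leaves of all such edges, as well as those neighbors of $r$ that lie before or after all of $\partial H'$. Let $K^*$ be $K$ with each leaf replaced by $s$ consecutive leaves.

Call $r$ the \emph{root} and the other centers \emph{inner}. An \emph{$(a,b)$-coloring} has at most $a$ red edges at the root and at most $b$ red edges at each inner center. For $0\leq a,b\leq s-1$, every $(a,b)$-coloring of $K^*$ contains a blue $K$ through the root. Let $J(a,b)$ be a minimal subgraph of $K^*$ with this property.

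Let $p=s+|V(H')|$. To \emph{equip} a vertex $u$ with such a graph $J$, we insert immediately after $u$ first $p$ new leaves of $u$, then a copy of $J-r$, and then $p$ further leaves of $u$, and we let $u$ play the role of $r$. We refer to the $2p$ leaves as \emph{padding}.

Fix $n\geq1$ and build $F$ as follows. Equip a single vertex with $J(s-1,0)$. This copy is generation $0$. For $i=1,\dots,n$ form generation $i$ by equipping every inner center of generation $i-1$, with $J(s-2,0)$ if $i<n$ and with $J(s-2,s-1)$ if $i=n$. Finally insert $p$ padding leaves immediately after each inner center of generation $n$.

We claim that a coloring of $F$ without a red $\vec S_s$ has a blue $H'$ if and only if one of the copies of the graphs $J(a,b)$ has a blue $K$ through its root. Such a $K$ extends to a blue $H'$ using the padding. Conversely, let $u$ be the first vertex of a blue $H'$. Each edge of $\partial K$ is mapped to an edge that lies to the right of $u$ and covers a neighbor of $u$. Since all graphs $J(a,b)-r$ are non-crossing, every such edge belongs to the copy $J$ with which $u$ is equipped. The neighbors of $r$ in $K$ lie between the first and the last vertex of $\partial K$, so they are mapped into $J$ as well. This proves the claim.

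Suppose that $F$ has a good coloring. By the claim, each root of generation $n$ has $s-1$ red edges in its own copy. So its edges in generation $n-1$ are blue. Repeating this argument, all edges at inner centers of generation $0$ are blue. Then the first vertex of $F$ has $s$ red edges, a contradiction.

Let $J_0$ be the copy of generation $0$. For $i=1,\dots,n$ choose an edge $e_i$ of $J_{i-1}$ at an inner center $u_i$, and let $J_i$ be the copy with root $u_i$. Fix $j$ with $1\leq j\leq n$. Mark $e_i$ in $J_{i-1}$ for $i\leq j$, and mark one edge at the root in every other copy. By minimality, each copy of $J(a,b)$ without its marked edge has an $(a,b)$-coloring with no blue $K$ through the root. Use these colorings, color the marked edges red, and color the padding blue.

Only $u_j$ can have more than $s-1$ red edges. It has at most $s$, and one of them is $e_j$. The second half of the proof of the claim shows that there is no blue $H'$. So $F-e_j$ has a good coloring, and every Ramsey subgraph of $F$ contains $e_1,\dots,e_n$.
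\end{proof}

\begin{lemma}\label{lem:tower}
Let $H$ and $H'$ be interlocked right star forests such that $\partial H$ and $\partial H'$ are non-empty non-crossing matchings. If $H\neq H'$, or if $H=H'$ is not a matching, then $(H,H')$ is Ramsey infinite.
\end{lemma}
\begin{proof}
Let $r$ and $r'$ be the first vertices of $H$ and $H'$. If $H\neq H'$, we assume by symmetry that $H'\not\subseteq H$. By Lemma~\ref{lem:assembly}(b) some assembly $G$ of $\{H\}$ satisfies $G\to(H,\partial H')$.

\medskip\noindent\textit{Case 1: $H\neq H'$.}
Then $H'\not\subseteq G$. Let $X_0=X(G)$. For even $i$ obtain a probe $X_{i+1}$ from $H-r$ by replacing each leaf of $\partial H$ by $X_i$. Its pins are the former neighbors of $r$. For odd $i$ do the same with $H'-r'$. By induction $X_i$ forces red for even $i$ and blue for odd $i$. Let $n$ be even and obtain $F$ from $H$ by replacing every leaf by $X_n$. Then $F\to(H,H')$.

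An edge has \emph{level} $i$ if it ends at a pin of a copy of $X_i$, and level $-1$ if it lies in a copy of $G$. Two edges cross only if their levels differ by one, both have level $n$, or both lie in the same copy of $G$.

Delete all edges of some level $j$ with $0<j<n$. Color the even levels red and the odd levels blue. Fix an edge $e$ of $\partial H$ and let $X$ be the copy of $X_n$ that replaced its leaf. Switch the color of every edge of level greater than $j$ whose right endpoint is in $X$. Crossing edges of different levels still have different colors. So each piece of the blue graph is a star or lies in a copy of $G$, and there is no blue $H'$. Each piece of the red graph is a star or consists of edges of level $n$. The red edges of level $n$ form fewer stars than $H$ has, so there is no red $H$. Hence every Ramsey subgraph of $F$ meets each of the levels $1,\dots,n-1$.

\medskip\noindent\textit{Case 2: $H=H'$, and $r$ has degree $d\geq2$.}
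A \emph{bundle} is a graph whose vertex set consists of an independent interval $L$ followed by an interval $Q$. Its \emph{long} edges are those meeting $L$. We substitute a bundle for an edge $xy$, $x<y$, by putting $L$ in the place of $x$ and $Q$ in the place of $y$.

In the bundle $B_0$ the interval $Q$ induces $X(G)$, and for each set of $d$ pins there is one vertex in $L$ joined to these pins. Obtain $B_{i+1}$ from $H$ by substituting $B_i$ for each edge of $\partial H$, and let $L=\{r\}$.

In a good coloring $G$ contains both a red and a blue $\partial H$. So the long edges of $B_0$ use both colors, and by induction the same holds for every $B_i$. Hence $B_{n+1}-r$, with the neighbors of $r$ as pins, forces red. Obtain $F$ from $B_{n+1}$ by replacing each neighbor of $r$ by this probe. The red long edges and the red edges at $r$ yield a red $H$ in any good coloring. So $F\to(H,H)$.

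Give level $n+1$ to the edges at the first vertex of $F$, level $i$ to the long edges of the copies of $B_i$, and level $-1$ to the edges of the copies of $G$. Delete some level $j$ with $1\leq j\leq n$. Edges of level above $j$ neither cross nor meet edges of level below $j$, so a copy of $H$ uses only one of these two kinds.

Color the edges above level $j$ by the parity of their level. Then no two of them with the same color cross. Each vertex is the left endpoint of at most $d$ edges below level $j$. Color these so that at most $d-1$ have the same color. This coloring is good, so every Ramsey subgraph of $F$ has at least $n$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Pairs of right stars are Ramsey finite. Suppose that $(H,H')$ is a Ramsey finite counterexample with the least total number of edges. By Lemma~\ref{lem:peel} each extremal pair in $\cP(H,H')$ consists of two stars or has $K_2$ as a member.

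Assume first that one of the graphs, say $H$, is a star. Then each extremal pair consists of two stars. So each pair in $\cP(H,H')$ has a star as a Ramsey graph, and all pieces of $\partial H'$ are stars. This contradicts Lemma~\ref{lem:starI}. Hence neither graph is a star, and each extremal pair is $(K_2,H')$ or $(H,K_2)$.

Assume next that some piece of $\partial H'$ has at least two edges. Let $p=(H,A')$ be extremal within the set of pairs formed by $H$ and a piece of $\partial H'$. Then $A'\neq K_2$ by~\eqref{eq:K2}, so $p$ is Ramsey infinite by minimality. Again by~\eqref{eq:K2}, an extremal pair of $\cP(H,H')$ that dominates $p$ must be $(K_2,H')$. Thus some edge $e$ is a component of $\partial H$, and $H'\in\ors(p)$.

Fix $N\geq|V(H')|$. By Lemma~\ref{lem:assembly} there is a graph $G\to(H,\partial H')$ that contains no Ramsey graph of $p$ on at most $N$ vertices. In particular $H'\not\subseteq G$. Obtain $F$ from $H$ by replacing every leaf by $X(G)$. Then $F\to(H,H')$.

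Let $F'$ be a subgraph of $F$ on at most $N$ vertices, and let $G_e$ be the copy of $G$ at the leaf of $e$. Give $F'\cap G_e$ a good coloring for $p$. Color the star that replaced $e$ and all other copies of $G$ blue, and color all other edges to pins red.

The red edges of $G_e$ neither cross nor meet the other red edges, and the latter form fewer stars than $H$ has. So there is no red $H$. A blue $H'$ cannot lie in a copy of $G$, so it lies in the union of $G_e$ and the star that replaced $e$. Then $G_e$ contains a blue $\partial H'$ and hence a blue $A'$, which is not the case. Thus $F'\not\to(H,H')$. As $N$ was arbitrary, this is a contradiction.

So $\partial H'$, and by symmetry $\partial H$, is a non-crossing matching. By Lemma~\ref{lem:tower} we have $H=H'$, and $H$ is a matching. Its mirror image gives another counterexample with the least number of edges. Therefore every crossing in $H$ involves both the edge at the first vertex and the edge at the last vertex. These edges are distinct, as an edge joining the first and the last vertex crosses nothing. So $H$ consists of two crossing edges.

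For odd $n\geq5$ consider the matching on $1,\dots,2n$ with the edges $\{2i,2i+3\}$, taken modulo $2n$. Its crossings form a cycle of length $n$, so it is a minimal Ramsey graph of $(H,H)$. This is the final contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noncross}}

We now work in setting L. Again we begin with two base cases.

\begin{lemma}\label{lem:starL}
Let $s\geq2$ and let $H'$ be a loosely connected non-crossing right star forest such that $\partial H'$ is non-empty and all its blocks are stars. Then $(\vec S_s,H')$ is Ramsey infinite.
\end{lemma}
\begin{proof}
Let the largest stars of $\partial H'$ have $b$ edges, and let $q$ be their number. Let $t\geq1$ be the number of neighbors of the first vertex of $H'$ that come after all of these $q$ stars. Put $p=s+|V(H')|$. Start with a vertex $v_n$, and for $i=n,\dots,1$ append the following on the right, in this order:
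\begin{itemize}
\item $q$ groups of $p$ leaves of $v_i$, with a copy of $\vec S_{b+s-1}$ between any two consecutive groups,
\item a vertex $v_{i-1}$ followed by $b$ \emph{early} leaves of $v_{i-1}$ (by $b+s-1$ such leaves if $i=1$),
\item $t+s-2$ \emph{late} leaves of $v_i$ ($t+s-1$ such leaves if $i=n$).
\end{itemize}
If $b>1$, finally insert $p\vec S_{b+s-2}$ into every gap. Call the result $F$.

Consider a good coloring of $F$. The stars inserted last provide blue copies of all smaller stars of $\partial H'$ wherever they are needed. So if $v_{i-1}$ has $b$ blue early edges, then $v_i$ has at most $t-1$ blue late edges. For $i<n$ it then has $s-1$ red late edges, and its early edges are blue. Starting from $v_0$ we find $s$ red edges at $v_n$, a contradiction.

Now delete an early edge at $v_j$, where $0<j<n$. Color red $s-1$ late edges at $v_i$ for $1\leq i\leq j$, one early edge at $v_i$ for $j<i<n$, and $s-1$ edges in each star whose center is none of $v_1,\dots,v_n$. Color all other edges blue.

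There is no red $\vec S_s$. The first vertex of a blue $H'$ has $t$ blue edges, each of which covers $q$ disjoint blue copies of $\vec S_b$. These must be late edges at some $v_i$, and $v_{i-1}$ must have $b$ blue early edges. The former is impossible for $i\leq j$ and the latter for $i>j$. So every Ramsey subgraph of $F$ contains $v_1,\dots,v_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $H$ be a loosely connected non-crossing right star forest whose first vertex has degree $d\geq2$, and suppose that $\partial H=qK_2$ with $q\geq1$. Then $H$ is Ramsey infinite.
\end{lemma}
\begin{proof}
Let $z_0<\dots<z_d$ be the vertices of the first star of $H$. Let $g_l$ be the number of edges between $z_{l-1}$ and $z_l$ that belong to $\partial H$, and let $m$ be the largest index with $g_m>0$.

Start with a right star with center $w$ and $2d-1$ leaves. If $m=1$, insert $g_1H$ immediately before its first leaf. If $m\geq2$, insert $qH$ immediately before each of its first $m+d-2$ leaves, and $g_mH$ immediately before the next leaf.

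Then do the following for $i=n,\dots,1$. Delete the last vertex of the rightmost inserted copy of $H$. Call the rest of this copy $O_i$ and its first vertex $v_i$. Append $d$ new leaves of $v_i$ at the right end of the graph and call their edges \emph{long}. Insert $g_lH$ immediately before the $l$th of these leaves, for each $l$. Let $F$ be the resulting graph and let $O_0$ be the rightmost inserted copy of $H$.

In a good coloring every intact copy of $H$ uses both colors, and in particular so does $O_0$. If $O_{i-1}$ uses both colors, then the long edges at $v_i$ use both colors. Then $O_i$ does too, as otherwise a long edge completes it to a monochromatic $H$. So $O_n$ uses both colors. Some $d$ edges at $w$ have the same color, and the $l$th of them ends at one of the first $l+d-1$ leaves. Hence they extend to a monochromatic $H$. This shows that $F\to(H,H)$.

Now delete the long edges at $v_j$, where $1\leq j\leq n$. Color the following edges blue and all others red:
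\begin{itemize}
\item one edge in each intact inserted copy of $H$,
\item the last $d$ edges at $w$, and the long edges at $v_i$ for $i>j$,
\item for $1\leq i<j$, the $d-1$ edges of $O_i$ at $v_i$ and the first long edge at $v_i$.
\end{itemize}
Suppose that there is a monochromatic $H$, with first vertex $u$. It is none of the intact copies, so $u$ is $w$ or some $v_i$ with $i\neq j$. The copy is then blue and uses all $d$ blue edges at $u$. If $u=w$, or $u=v_i$ with $i>j$, then only $g_m-1$ blue edges lie strictly between the images of $z_{m-1}$ and $z_m$, a contradiction.

So $u=v_i$ with $i<j$. Since $O_i-v_i$ has no blue edge, we get $g_1=\dots=g_{d-1}=0$. But then the first long edge at $v_i$ covers no blue edge, again a contradiction. Hence every Ramsey subgraph of $F$ contains $v_1,\dots,v_n$.
\end{proof}

For matchings we need two further tools. The \emph{depth} $\omega(G)$ is the largest number of edges $xy$ of $G$ whose intervals $[x,y]$ form a chain under inclusion. An edge joining the first and the last vertex of $G$ is its \emph{outer edge}. If it exists, then it belongs to every subgraph of depth $\omega(G)$.

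\begin{lemma}\label{lem:depth}\leavevmode
\begin{enumerate}
\item If $F\to(H,H')$, then $\omega(F)\geq\omega(H)+\omega(H')-1$. If $H$ and $H'$ are non-crossing matchings, then some non-crossing matching $F\to(H,H')$ attains equality.
\item If $B$ has an outer edge, then every Ramsey graph of $(T^k_2,B)$ contains $\cov{kB}$.
\item The only minimal Ramsey graph of $(T^k_a,T^k_b)$ is $T^k_{a+b-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As in the proof of Mirsky's theorem~\cite{Mirsky}, color an edge blue exactly if it is the largest member of a chain of $\omega(H)$ edges. There is no red $H$, and a blue $H'$ gives the required chain. For the second statement use induction on the number of edges. By Lemma~\ref{lem:assembly}(b) we may assume that $H=\cov{A}$ and $H'=\cov{A'}$. The case that $A$ or $A'$ is empty is trivial. Otherwise take $\cov{G\sqcup G'}$ with $G\to(A,H')$ and $G'\to(H,A')$.

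(b) and (c) Let $F\to(T^k_a,B)$. Color an edge red exactly if it is the outer edge of a copy of $B$. Then there is a red $T^k_a$. So $F$ contains $T^k_a$ with every innermost edge replaced by $B$. This graph is $\cov{kB}$ if $a=2$, and it is $T^k_{a+b-1}$ if $B=T^k_b$.

It remains to see that $T^k_{a+b-1}\to(T^k_a,T^k_b)$, which is clear if $a=1$ or $b=1$. Otherwise assume by symmetry that the outer edge is red. By induction each of the $k$ copies of $T^k_{a+b-2}$ under it contains a red $T^k_{a-1}$ or a blue $T^k_b$, and we are done.
\end{proof}

\begin{lemma}\label{lem:wire}
Let $H=\cov{A}$ and $H'=\cov{A'}$ be matchings with at least two edges each, and let $W\to(A,A')$. Suppose that there are graphs $G\to(A,H')$ and $G'\to(H,A')$ such that for all $n$
\[
G\sqcup nW\not\to(H,A')\qquad\text{and}\qquad nW\sqcup G'\not\to(A,H').
\]
Then $(H,H')$ is Ramsey infinite.
\end{lemma}
\begin{proof}
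Write $G\sqcup nW\sqcup G'=G_0\sqcup\dots\sqcup G_{n+1}$. For $0\leq i\leq n$ add an edge $e_i$ with new endpoints immediately before $G_i$ and immediately after $G_{i+1}$. In a good coloring $e_0$ is blue and $e_n$ is red. But $e_{i-1}$ and $e_i$ cover a common copy of $W$, so they have the same color. Hence we have a Ramsey graph.

Deleting $e_j$ and its endpoints, where $0<j<n$, leaves an intervally disjoint union of two graphs. In the left one color the edges $e_i$ blue and give the rest a good coloring for $(H,A')$. In the right one color the edges $e_i$ red and give the rest a good coloring for $(A,H')$. No $e_i$ is covered by an edge, so this coloring is good for $(H,H')$. Thus every Ramsey subgraph contains $e_1,\dots,e_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncross}]
Pairs of right stars are Ramsey finite, and so are pairs of $k$-nests by Lemma~\ref{lem:depth}(c). Suppose that $(H,H')$ is a Ramsey finite counterexample with the least total number of edges. By Lemma~\ref{lem:peel} each extremal pair in $\cP(H,H')$ consists of two stars, consists of two nests, or has $K_2$ as a member.

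If one of the graphs, say $H$, is a star, then each extremal pair consists of two stars. As before, all blocks of $\partial H'$ are then stars, contrary to Lemma~\ref{lem:starL}. So neither graph is a star.

\medskip\noindent\textit{Case 1: $H$ and $H'$ are not both matchings.}
By Lemma~\ref{lem:depth}(a), a pair of non-crossing matchings dominates only pairs of matchings. So some extremal pair is not a pair of matchings. By symmetry we may assume that $(K_2,H')$ is extremal and that $H'$ is not a matching. By~\eqref{eq:K2} all blocks of $\partial H$ are single edges.

If $H'\subseteq H$, then $\partial H'\subseteq\partial H$. So $(H,K_2)$ belongs to $\cP(H,H')$ and dominates $(K_2,H')$. Extremality gives $H=H'$, contrary to Lemma~\ref{lem:sym}. Hence $H'\not\subseteq H$.

We claim that for each block $B'$ of $\partial H'$ some Ramsey graph of $(H,B')$ does not contain $H'$. If $B'=K_2$, take $H$. If $H$ and $B'$ are matchings, take a matching. In all other cases $(H,B')$ is Ramsey infinite, and the only extremal pair that can dominate it is $(K_2,H')$. Then
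\begin{equation}\label{eq:dom}
H'\to(H,B'),
\end{equation}
and we take a minimal Ramsey graph of $(H,B')$ with more vertices than $H'$. This proves the claim. By Lemma~\ref{lem:assembly}(b) there is a graph $G\to(H,\partial H')$ with $H'\not\subseteq G$.

Let $d$ be the degree of the first vertex of $H'$, and suppose that $d=1$. Take a longest sequence of copies of $\vec S_2$ in $H'$ in which each copy is covered by an edge of the preceding one. It lies in a block $B'$ of $\partial H'$. This block is not a matching, so it satisfies~\eqref{eq:dom}. Call a star of $H'$ \emph{large} if it has at least two edges. Color red each large star that is not covered by an edge of another large star, and color the rest blue. No red edge covers a red edge, so there is no red $H$. Every blue sequence as above can be extended in $H'$, so there is no blue $B'$. This contradicts~\eqref{eq:dom}.

So $d\geq2$, and $(H,\vec S_d)$ is Ramsey infinite by minimality. Let $F$ be any minimal Ramsey graph of this pair and insert $G$ into every gap of $F$. The result is a Ramsey graph of $(H,H')$. If an edge of $F$ is deleted, give the rest of $F$ a good coloring for $(H,\vec S_d)$ and color all copies of $G$ blue. A blue $H'$ would start in a copy of $G$ and hence lie in it, which is impossible. So every Ramsey subgraph contains all edges of $F$, a contradiction.

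\medskip\noindent\textit{Case 2: $H=\cov{A}$ and $H'=\cov{A'}$ are matchings.}
Let $h,h'\geq2$ be their depths. Call a block of $A$ \emph{tall} if it has depth $h-1$, and \emph{short} otherwise. Let $B_1,\dots,B_a$ be the tall blocks in their order, and let $A_s$ be the union of the short blocks. Define $B'_1,\dots,B'_{a'}$ and $A'_s$ in the same way.

By Lemma~\ref{lem:depth}(a) there is a graph $W$ of depth $h+h'-3$ that is a Ramsey graph of $(A,A')$, $(A_s,H')$, and $(H,A'_s)$. The minimal Ramsey graphs of the pairs $(B_i,H')$ and $(H,B'_j)$ are loosely connected and have depth at least $h+h'-2$. So in an intervally disjoint union they avoid all terms equal to $W$. We shall use the first statement of Theorem~\ref{thm:union} for $(A,H')$ and $(H,A')$, each of which has only one staircase.

By Lemma~\ref{lem:wire}, after possibly exchanging $H$ and $H'$ and passing to mirror images, every $G\to(A,H')$ satisfies $G\sqcup nW\to(H,A')$ for some $n$. Let $Q_i$ be any minimal Ramsey graph of $(B_i,H')$ and apply this to
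\[
G=W\sqcup Q_1\sqcup W\sqcup\dots\sqcup W\sqcup Q_a\sqcup W.
\]
We obtain $\cov{G\sqcup nW}\to(H,H')$ and
\begin{equation}\label{eq:Q}
Q_1\sqcup\dots\sqcup Q_a\to(H,B'_1\sqcup\dots\sqcup B'_{a'}).
\end{equation}
Every Ramsey subgraph of $\cov{G\sqcup nW}$ meets $G\sqcup nW$ in a Ramsey graph of $(A,H')$, as the outer edge can be colored red. So it contains every $Q_i$ by Lemma~\ref{lem:rigid}. Hence all pairs $(B_i,H')$ are Ramsey finite.

First let $h\geq3$. By minimality there is $k$ such that $H'=T^k_{h'}$ and $B_i=T^k_{h-1}$ for all $i$. So $Q_i=T^k_{h+h'-2}$. By~\eqref{eq:Q} the union of the $Q_i$ contains $k$ disjoint minimal Ramsey graphs of $(H,T^k_{h'-1})$. Each lies in some $Q_i$ and, because of its depth, contains the outer edge of that $Q_i$. Thus $a\geq k$, so $T^k_h\subseteq H$. Moreover $T^k_{h+h'-2}\to(H,T^k_{h'-1})$. Coloring the outermost $h'-2$ layers of this nest blue and the rest red shows that $H\subseteq T^k_h$. So both $H$ and $H'$ are $k$-nests, a contradiction.

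Now let $h=2$. Then $H=T^k_2$ with $k=a$, and $Q_i=H'$. The same argument with outer edges shows that $a'\leq k$ and $H'\to(H,B'_j)$ for all $j$. By Lemma~\ref{lem:depth}(b) we have $kB'_j\subseteq A'$, and each of these $k$ copies contains the outer edge of a tall block. Hence $a'=k$, and the tall blocks contain one another. So they are all equal to one graph $B'$.

Suppose that every Ramsey graph of $(H,B')$ contains $H'$. Then $H'$ is the only minimal Ramsey graph of this pair. So $B'$ is a $k$-nest, by minimality or because $B'=K_2$. By Lemma~\ref{lem:depth}(c), $H'$ is a $k$-nest too, a contradiction. Thus there is $Z\to(H,B')$ with $H'\not\subseteq Z$. Since $\cov{kB'}\subseteq Z$, the graph $A'$ has a short block. Passing to mirror images if necessary, we may assume that a short block precedes a tall one.

We apply Lemma~\ref{lem:wire} with $G=kH'$ and $G'=k(W\sqcup Z)\sqcup W$. Clearly $G\to(A,H')$ and $G'\to(H,A')$. The graph $nW\sqcup G'$ does not contain $H'$, so it is not a Ramsey graph of $(A,H')$. If $G\sqcup nW\to(H,A')$, then the minimal Ramsey graphs for the $k$ tall blocks contain the outer edges of all $k$ copies of $H'$. This leaves no room for the short block. So the lemma applies and $(H,H')$ is Ramsey infinite, a contradiction.
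\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In each of the three listed cases every pair of blocks is Ramsey finite. So the graph is Ramsey finite by Theorem~\ref{thm:union}.

Conversely, let $H$ be Ramsey finite without isolated vertices. By Theorem~\ref{thm:known}(b) we may assume that each component is a right star or a monotone path with two edges.

Suppose that such a path occurs. Then no forest is a Ramsey graph of $H$, because we can color each edge by the class of its left endpoint in a bipartition. On the other hand, for every ordered forest $H$ with a vertex of degree at least two there is a constant $c$ such that the random graph $G(n,c/n)$ is a Ramsey graph of $H$ with probability tending to $1$~\cite[Theorem~9]{Rollin}. For each fixed $N$, the probability that $G(n,c/n)$ has no cycle of length at most $N$ has a positive limit~\cite{ER}. So there are minimal Ramsey graphs with more than $N$ vertices, a contradiction. Hence $H$ is a right star forest.

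Next let $\cP$ be the set of all pairs of pieces of $H$. By Lemma~\ref{lem:assembly}(b) and~(c) in setting I, every extremal pair in $\cP$ is Ramsey finite. By~\eqref{eq:K2} a pair formed by $K_2$ and a larger piece $C$ is not extremal, since $(C,C)\in\cP$. So by Theorem~\ref{thm:cross} every extremal pair consists of two stars. Then every pair in $\cP$ has a star as a Ramsey graph. So all pieces are stars, that is, $H$ is non-crossing.

Let $H_1,\dots,H_m$ be the blocks of $H$, and call an index $i$ \emph{trivial} if $H_i=K_2$. We may assume that some index is non-trivial. Put $w_i=(2m)^{\omega(H_i)}$. Give the cell $(i,j)$ the weight $w_iw_j$, and give a staircase the sum of the weights of its cells. A staircase has $2m-1$ cells. So any one cell outweighs all lighter cells of a staircase together.

\medskip\noindent\textit{Claim 1. Some staircase $Q$ of maximum weight has only Ramsey finite cells.}

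Let $P$ have maximum weight and let $Q$ be an extremal staircase dominating $P$. Its cells are Ramsey finite by Theorem~\ref{thm:union}. By Theorem~\ref{thm:noncross} each cell $(i,j)$ of $Q$ has $K_2$ as a member, or consists of two stars or two $k$-nests. So it has a Ramsey graph $F_{ij}$ of depth $\omega(H_i)+\omega(H_j)-1$ with an outer edge.

The intervally disjoint union of these graphs along $Q$ lies in $\ors(P)$. So it contains an intervally disjoint union of minimal Ramsey graphs of the cells of $P$, each lying within one $F_{ij}$. By Lemma~\ref{lem:depth}(a), no cell placed in $F_{ij}$ is heavier than $(i,j)$. If one has the same weight, then it uses the outer edge and is the only cell placed there. So the cells placed in $F_{ij}$ have total weight at most $w_iw_j$. Hence $Q$ is at least as heavy as $P$, which proves the claim.

\medskip\noindent\textit{Claim 2. No step of $Q$ keeps a coordinate fixed at a trivial index that lies between two non-trivial indices.}

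Suppose by symmetry that a step keeps the second coordinate at such an index $j$. Let $j^-<j<j^+$ be the nearest non-trivial indices. Let $(i_0,j^-)$ be the last cell of $Q$ in column $j^-$, and let $(i_1,j^+)$ be its first cell in column $j^+$. Then $i_0<i_1$. Choose $i\in[i_0,i_1]$ with $w_i$ largest, and reroute $Q$ between these two cells through $(i,j^-)$ and $(i,j^+)$.

Each of the columns $j^-+1,\dots,j^+$ is now entered at a cell that is at least as heavy as before. Each of the rows $i_0+1,\dots,i_1$ is now entered in a non-trivial column instead of a trivial one. So the weight increases, and this contradiction proves the claim.

\medskip
Let $f$ be the first index with $w_f$ largest. It is non-trivial. If $g$ indices attain this maximum, then the heaviest cells form a $g\times g$ grid. A staircase contains at most $2g-1$ of them. This bound is attained, and only by staircases through $(f,f)$. Hence $(f,f)$ lies on $Q$.

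Let $i<f$ be non-trivial, and consider the step of $Q$ after which both coordinates exceed $i$ for the first time. In this step one coordinate leaves $i$ and the other stays at some $j$ with $i<j\leq f$. By Claim~2 the index $j$ is non-trivial, and by Claim~1 the pair $(H_i,H_j)$ is Ramsey finite. Similarly, for non-trivial $i>f$, the first step in which a coordinate reaches $i$ gives a non-trivial $j$ with $f\leq j<i$ such that $(H_i,H_j)$ is Ramsey finite.

By Theorem~\ref{thm:noncross} applied to the cell $(f,f)$, the block $H_f$ is a right star or a $k$-nest, and in the latter case it determines $k$. By the same theorem and induction on $|i-f|$, every non-trivial block is of the same kind. Since $K_2$ is both a right star and a $k$-nest, the proof is complete.\qed

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} settles the symmetric problem for ordered graphs without isolated vertices. We do not obtain a characterization for graphs with isolated vertices or for arbitrary pairs. The following two examples show that both problems behave differently.

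\paragraph{Isolated vertices.}
Rollin~\cite[Question~2]{Rollin} asked whether adding isolated vertices can turn a Ramsey finite ordered graph into a Ramsey infinite one. A single vertex suffices. Let $W=K_1\sqcup K_2$, $M=\cov{K_2}$, and $M'=\cov{W}$. The graph $M\sqcup M$ is Ramsey finite by Theorem~\ref{thm:main}. For $M\sqcup M'$ every staircase contains $(M,M')$ or $(M',M)$. So by Theorem~\ref{thm:union} it is enough to show that $(M,M')$ is Ramsey infinite.

Take the graph from the proof of Lemma~\ref{lem:wire} with $G=M'$ and $G'=K_1\sqcup M$. Since $G\to(K_2,M')$, $G'\to(M,W)$, and $W\to(K_2,W)$, it is a Ramsey graph of $(M,M')$. Delete $e_j$, where $0<j<n$. Color blue the edges $e_0,\dots,e_{j-1}$, the outer edge of $G_0$, and all edges of $G_{j+1},\dots,G_{n+1}$. Color the rest red. No red edge covers a red edge. Whenever a blue edge covers a blue edge, their left endpoints are consecutive. So the coloring is good, and $M\sqcup M'$ is Ramsey infinite.

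\begin{question}
Which ways of adding isolated vertices to the graphs in Theorem~\ref{thm:main} preserve Ramsey finiteness?
\end{question}

\paragraph{The asymmetric case.}
Rollin~\cite[Question~3]{Rollin} also asked whether $(H,H')$ and $(H,H'')$ must be Ramsey finite if $(H,H'\sqcup H'')$ is. The answer is negative. Let $H=K_2\sqcup T^2_2$, $H'=T^1_2$, and $H''=T^2_3$. The only staircase of $(H,H')$ contains the cell $(T^2_2,T^1_2)$. So this pair is Ramsey infinite by Theorems~\ref{thm:union} and~\ref{thm:noncross}.

The pair $(H,H'\sqcup H'')$ has two staircases, with middle cells $(K_2,T^2_3)$ and $(T^2_2,T^1_2)$. The first dominates the second, because $T^2_3\to(T^2_2,T^1_2)$. So $T^1_2\sqcup T^2_3\sqcup T^2_4$ is the only minimal Ramsey graph of $(H,H'\sqcup H'')$.

By Theorem~\ref{thm:union} the asymmetric problem without isolated vertices reduces to deciding which staircases are extremal, together with the following question.

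\begin{question}
Which pairs of loosely connected ordered graphs are Ramsey finite?
\end{question}

\end{document}
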